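\documentclass[11pt, a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\co}{\mathcal{O}}
\newcommand{\chh}{\mathcal{H}}
\newcommand{\cx}{\mathcal{X}}
\newcommand{\kg}{\mathfrak{g}}
\newcommand{\kb}{\mathfrak{b}}
\newcommand{\kn}{\mathfrak{n}}
\newcommand{\kt}{\mathfrak{t}}
\newcommand{\bz}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\br}{\mathbf{R}}
\newcommand{\bc}{\mathbf{C}}
\newcommand{\prim}{\mathrm{prim}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\PH}{\mathrm{P}H}
\newcommand{\End}{\mathrm{End}}

\title{A direct proof of Hausel's conjecture on the CoHA of a doubled quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
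Chen proved that the generators of the cohomological Hall algebra (CoHA) of a doubled quiver are realised by the Weyl group invariant cohomology of a quiver variety, as conjectured by Hausel. His proof rests on a dimension formula obtained by counting points over finite fields. In this note we give a direct proof, in which that formula is replaced by a multiplication by the Vandermonde polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $Q=(I,\Omega_0\sqcup\Omega_0^{\mathrm{op}})$ be the double of a finite quiver $(I,\Omega_0)$, loops being allowed, and write $a_{ij}$ for the number of arrows $i\to j$ in $Q$. For $\gamma\in\bz_{\geq0}^I$, the group $G_\gamma=\prod_i\mathrm{GL}_{\gamma^i}(\bc)$ acts on the vector space $M_\gamma$ of representations of $Q$ on $\bigoplus_i\bc^{\gamma^i}$ through its quotient $PG_\gamma$ by the scalars. Cohomology is taken with rational coefficients throughout. The \emph{cohomological Hall algebra} of Kontsevich and Soibelman \cite{ks} is
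$$
\chh=\bigoplus_\gamma\chh_\gamma,\qquad \chh_\gamma=H^*_{G_\gamma}(M_\gamma).
$$
To multiply classes in $\chh_{\gamma_1}$ and $\chh_{\gamma_2}$, one pulls them back to the variety of representations of dimension $\gamma_1+\gamma_2$ equipped with a subrepresentation of dimension $\gamma_1$, and pushes forward along the proper map which forgets the subrepresentation.

Fix $\gamma\neq0$, and let $D_\gamma\subset\chh_\gamma$ be the sum of the products $\chh_{\gamma_1}\cdot\chh_{\gamma_2}$ with $\gamma_1+\gamma_2=\gamma$ and $\gamma_1,\gamma_2\neq0$. The product of the determinants defines an isogeny $G_\gamma\to PG_\gamma\times\mathbb{G}_m$. For every $PG_\gamma$-variety $Y$ it gives a natural isomorphism
\begin{equation}\label{split}
H^*_{G_\gamma}(Y)=H^*_{PG_\gamma}(Y)\otimes\bq[x],\qquad \deg x=2.
\end{equation}
Efimov \cite{e} showed that, after a twist of the product by signs, $\chh$ is free super-commutative on spaces $V_\gamma^{\prim}\otimes\bq[x]$, where $V_\gamma^{\prim}$ is a graded subspace of $H^*_{PG_\gamma}(M_\gamma)$. In particular
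\begin{equation}\label{prim}
\chh_\gamma=\big(V_\gamma^{\prim}\otimes\bq[x]\big)\oplus D_\gamma .
\end{equation}
In this note $V_\gamma^{\prim}$ may be any graded subspace satisfying (\ref{prim}). Its part of cohomological degree $k$ is written $V^{\prim}_{\gamma,k+\chi_Q(\gamma,\gamma)}$, where $\chi_Q(\gamma,\gamma)=\sum_i(\gamma^i)^2-\sum_{i,j}a_{ij}\gamma^i\gamma^j$.

As $Q$ is a double, we have the moment map
$$
\mu:M_\gamma\to\kg_\gamma^0,\qquad (u_h,v_h)_{h\in\Omega_0}\mapsto\sum_h[u_h,v_h],
$$
where $\kg^0_\gamma\subset\mathrm{Lie}(G_\gamma)$ is the subspace of total trace zero. Let $\kt^0_\gamma\subset\kg^0_\gamma$ consist of the diagonal matrices, and let $W_\gamma$ be the Weyl group. An element $t\in\kt^0_\gamma$ is \emph{generic} if it is regular and no non-empty proper subfamily of its diagonal entries has sum zero. Such elements form a dense open subset $\kt_\gamma^{0,\gen}$. Fix one of them, $t$, and let $\co$ be its conjugacy class. Let $f:M_\gamma\to\kt^0_\gamma/W_\gamma$ send $m$ to the spectrum of $\mu(m)$, and put
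$$
U_\gamma=f^{-1}(\kt_\gamma^{0,\gen}/W_\gamma).
$$
We shall see that $\bar f:U_\gamma/PG_\gamma\to\kt_\gamma^{0,\gen}/W_\gamma$ is a fiber bundle with fiber $\mu^{-1}(\co)/PG_\gamma$, and that its monodromy is an action of $W_\gamma$ on the cohomology of the fiber.

Hausel, Letellier and Rodriguez-Villegas \cite{hlrv} computed the character of this action by an arithmetic Fourier transform, in terms of Hall--Littlewood functions. They found that the Poincar\'e polynomial of the invariants gives the quantum Donaldson--Thomas invariant of $Q$, which by Efimov's theorem is also the graded dimension of $V_\gamma^{\prim}$. Hausel conjectured that the invariants realise $V_\gamma^{\prim}$ geometrically, and Chen \cite{chen} proved it. Chen obtains a surjection by a weight argument, using Crawley-Boevey's work on quivers with legs \cite{cb}, Maffei's hyperk\"ahler trivialisation \cite{maffei} and the purity theorem of \cite{cbvdb}. He deduces injectivity from the equality of dimensions. Later, Franzen and Reineke \cite{fr} identified the generators with the Chow groups of the moduli space of simple representations, and Davison and Hennecart \cite{dh} related the sign-isotypic component to the preprojective CoHA.

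We prove injectivity directly. If a class $\varphi\in\chh_\gamma$ vanishes on $\mu^{-1}(t)$, it vanishes on $\mu^{-1}(t+\kn)$, where $\kn$ consists of the strictly upper triangular matrices. Inside the fiber over $t$ of the moment map of the diagonal torus, this subvariety has for class the Vandermonde polynomial $\Delta$. So $\varphi\Delta$ vanishes on that fiber, whose equivariant cohomology can be read off from a graph. Dividing the resulting relation by $\Delta$ and symmetrising writes $\varphi$ as a sum of CoHA products.

We have not found this argument in the literature, but it has close relatives. The comparison of a quotient with its abelian counterpart by means of $\Delta$ is due to Ellingsrud and Str\o mme \cite{es}, with symplectic and hyperk\"ahler versions in \cite{martin} and \cite{hp}. For symmetric quivers with a loop at each vertex, Reineke, Rhoades and Tewari \cite{rrt} expressed Efimov's generators by the cuts of a similar graph, hence by a toric quiver variety, and noted the resemblance with \cite{hlrv}.

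For surjectivity we keep Chen's idea of using weights, and we prove the triviality and purity that it needs by one scaling argument. Thus the only results quoted in the proof are the shuffle formula for the product and standard facts of mixed Hodge theory and invariant theory. We use neither the freeness of $\chh$ nor the results of \cite{hlrv, cb, maffei, cbvdb}. On the contrary, together with Efimov's theorem our proof recovers the formula of \cite{hlrv} for the Donaldson--Thomas invariants of $Q$. The statement we prove is \cite[Theorem 1.1]{chen}, without the assumption made there that $V_\gamma^{\prim}\neq0$.

\begin{thm}\label{main}
Restriction to a fiber of $\bar f$ identifies the pure part of $H^*(U_\gamma/PG_\gamma)$ with $H^*(\mu^{-1}(\co)/PG_\gamma)^{W_\gamma}$. This pure part is the image of $H^*_{PG_\gamma}(M_\gamma)\to H^*(U_\gamma/PG_\gamma)$, and the resulting map
$$
V^{\prim}_{\gamma,*+\chi_Q(\gamma,\gamma)}\longrightarrow H^*(\mu^{-1}(\co)/PG_\gamma)^{W_\gamma}
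$$
is an isomorphism.
\end{thm}

\section{Proof of the main theorem}

We drop the index $\gamma$ when no confusion can arise. Let $B=TN\subset G$ be the upper triangular subgroup, with Lie algebra $\kb=\kt\oplus\kn$, and let $\kn^-$ be the opposite of $\kn$. The diagonal entries are indexed by $K=\{(i,k): i\in I,\ 1\leq k\leq\gamma^i\}$, so that
$$
\chh_\gamma=S^W,\qquad S=H_T^*(\mathrm{pt})=\bq[x_a: a\in K].
$$
We first recall the shuffle formula \cite[Theorem 2]{ks}. Let $\gamma=\gamma_1+\gamma_2$, let $A\subset K$ have $\gamma_1^i$ elements over each $i\in I$, and let $W_A\subset W$ be the stabiliser of $A$. Then $\chh_{\gamma_1}\otimes\chh_{\gamma_2}=S^{W_A}$, and the product is
\begin{equation}\label{shuffle}
h\mapsto\sum_{w\in W/W_A}w(h\,\kappa_A),\qquad
\kappa_A=\prod_{(i,k)\in A,\ (j,l)\notin A}(x_{j,l}-x_{i,k})^{a_{ij}-\delta_{ij}}.
\end{equation}
Recall also that, by the definition of a moment map,
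\begin{equation}\label{dmu}
\mathrm{Im}(d\mu_m)=\End(m)^{\perp}.
\end{equation}
Here $\End(m)\subset\mathrm{Lie}(G)$ is the Lie algebra of the stabiliser of $m$, and the orthogonal is taken for the trace form. Let $M^{st}\subset M$ be the open set of simple representations. On $M^{st}$ the group $PG$ acts freely by Schur's lemma, and $\mu$ is a submersion by (\ref{dmu}). The following two observations are in \cite{chen}.

\begin{lem}\label{simple}
We have $U\subset M^{st}$, and $D_\gamma$ restricts to zero in $H_G^*(M^{st})$.
\end{lem}

\begin{proof}
On a subrepresentation of $m$, the endomorphism $\mu(m)$ is a sum of commutators, so its eigenvalues there have sum zero. If $m\in U$, the subrepresentation must be zero or everything. The second assertion holds because $D_\gamma$ is spanned by push-forwards along proper maps whose images miss $M^{st}$.
\end{proof}

To study $\bar f$ we extend it to a smooth family over the whole of $\kt^0$, by pulling back the Grothendieck--Springer resolution. Families of this kind are used for the same purpose in \cite{dgt, dh}. Put
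$$
\widetilde M=G\times_B\mu^{-1}(\kb)=\{(m,F)\in M\times G/B:\ \mu(m)\text{ preserves the flags }F\}.
$$
Let $p:\widetilde M\to\kt^0$ record the eigenvalues of $\mu(m)$ on the lines $L_{i,k}=F_{i,k}/F_{i,k-1}$. A flag preserved by a regular semisimple matrix amounts to an ordering of its eigenvalues, so
$$
\widetilde U:=p^{-1}(\kt^{0,\gen})=U\times_{\kt^{0,\gen}/W}\kt^{0,\gen}.
$$
Choose an integral point $\theta\in\kt^{0,\gen}$ with $\theta_{i,1}<\theta_{i,2}<\cdots$ for each $i$. The line bundle $L=\bigotimes_{a\in K}L_a^{\theta_a}$ on $G/B$ is ample and $PG$-equivariant. Let $\widetilde M^{ss}$ be the set of points of $\widetilde M$ at which some invariant section over $M\times G/B$ of a positive power of $L$ is non-zero. By geometric invariant theory \cite{git}, there is a good quotient
$$
\cx=\widetilde M^{ss}\sslash PG,
$$
and it is projective over $\mathrm{Spec}\,\bc[M]^G$.

\begin{lem}\label{family}
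The induced map $p:\cx\to\kt^0$ is smooth, and its part over $\kt^{0,\gen}$ is $\widetilde U/PG$.
\end{lem}

\begin{proof}
Suppose that $g\in G$ fixes $(m,F)\in\widetilde M^{ss}$, and let $\pi\neq0$ be the projector onto a generalised eigenspace of $g$ in $\bigoplus_i\bc^{\gamma^i}$. It is a polynomial in $g$, so $s\pi+(1-\pi)$ fixes $(m,F)$ for all $s\in\bc^*$. This one-parameter subgroup acts on the fiber $L_F$ with weight $\sum_{a\in A}\theta_a$, for a subset $A\subset K$ with $\mathrm{rk}(\pi)$ elements. Semistability forces the weight to be zero, so $\pi=1$ because $\theta$ is generic. Hence all stabilisers in $PG$ of points of $\widetilde M^{ss}$ are unipotent.

A closed orbit in $\widetilde M^{ss}$ is affine, so its stabilisers are reductive by Matsushima's theorem, and therefore trivial. Having maximal dimension, such an orbit cannot lie in the boundary of another one. So all orbits are closed and free, and $\widetilde M^{ss}\to\cx$ is a principal $PG$-bundle by Luna's slice theorem \cite{luna}.

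It is now enough to check that $p$ is smooth at points $(m,F)\in\widetilde M^{ss}$ with $F$ standard. There $\End(m)\cap\kb$ consists of the scalars. Taking orthogonals, (\ref{dmu}) gives $\mathrm{Im}(d\mu_m)+\kn=\kg^0$. So $M\to\kg^0/\kn$ is smooth at $m$, and so is its base change $\mu^{-1}(\kb)\to\kt^0$.

It remains to see that $\widetilde U\subset\widetilde M^{ss}$. Let $(m,F)\in\widetilde U$. The orbit of $m$ is closed in $M$, because $PG$ acts freely on the closed set $f^{-1}(f(m))$. Choose $\sigma\in H^0(G/B,L)$ with $\sigma(F)\neq0$. As $PG$ is reductive, the map $gm\mapsto g\sigma$ extends from this orbit to an equivariant polynomial map $M\to H^0(G/B,L)$. This is an invariant section of $L$ which is non-zero at $(m,F)$.
\end{proof}

The next lemma is a form of a classical scaling argument; see Slodowy \cite{slodowy}, and \cite{cbvdb} with its appendix by Nakajima. We need two facts from Deligne's theory \cite[3.2.15, 3.2.17, 8.2.4]{hodge}. If $Y$ is projective, $H^k(Y)$ has weights $\leq k$. If $Y$ is smooth, $H^k(Y)$ has weights $\geq k$, and its \emph{pure part} $\PH^k(Y)$, the subspace of weight $k$, is the image of the cohomology of any smooth compactification. Consequently,
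\begin{equation}\label{onto}
\PH^*(Y)\to\PH^*(Y')\ \text{ is surjective if $Y$ is smooth and $Y'\subset Y$ is open.}
\end{equation}

\begin{lem}\label{trivial}
The map $p:\cx\to\kt^0$ is a trivial $C^\infty$ fiber bundle, and $H^*(\cx)$ is pure.
\end{lem}

\begin{proof}
The dilations of $M$ act on $\cx$, and $p(sz)=s^2p(z)$. Take homogeneous generators of $\bc[M]^G$, raise them to powers $h_j$ of a common degree $d>0$, and put $\rho=\sum_j|h_j|^2$. This is a proper $C^\infty$ function on $\cx$, with $\rho(sz)=s^{2d}\rho(z)$ for $s>0$. Its zero set $C$ is a projective variety, and the dilations identify $\cx\setminus C$ with $\rho^{-1}(1)\times\br_{>0}$.

Choose a Riemannian metric on $\cx$ which agrees on $\{\rho\geq1\}$ with a dilation invariant metric on $\cx\setminus C$. It is complete, since $\{\rho\leq1\}$ is compact and the end is a cylinder. For $\tau\in\kt^0$, let $\eta_\tau$ be the vector field orthogonal to the fibers of $p$ such that $dp(\eta_\tau)=\tau$. For $\rho(z)=1$ and $s\geq1$ we have $\|\eta_\tau(sz)\|=s^{-2}\|\eta_\tau(z)\|$. So $\eta_\tau$ is bounded, and its flow $\Phi_\tau$ at time one is defined everywhere. The map $(z,\tau)\mapsto\Phi_\tau(z)$ is a diffeomorphism $p^{-1}(0)\times\kt^0\to\cx$ over $\kt^0$, with inverse $z\mapsto(\Phi_{-p(z)}(z),p(z))$.

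By dilation, $\cx$ retracts by deformation onto each set $\{\rho\leq\varepsilon\}$ with $\varepsilon>0$. These sets form a basis of neighbourhoods of $C$, so $H^k(\cx)\to H^k(C)$ is an isomorphism. The weights are $\geq k$ on the left and $\leq k$ on the right.
\end{proof}

It follows that $\bar f$ is a fiber bundle which becomes trivial on the covering $\kt^{0,\gen}$, so its monodromy factors through $W$. Explicitly, the fiber $\cx_t=p^{-1}(t)$ is $\mu^{-1}(\co)/PG$. An element $w\in W$, acting on $\widetilde U/PG$, carries $\cx_t$ to $\cx_{wt}$, and the cohomology groups of the two fibers are identified by parallel transport. This is the action defined in \cite[\S2.2]{hlrv}, up to Poincar\'e duality. The first part of theorem \ref{main} follows.

\begin{thm}\label{purepart}
Restriction induces an isomorphism $\PH^*(U/PG)\cong H^*(\mu^{-1}(\co)/PG)^W$.
\end{thm}

\begin{proof}
Consider the restrictions
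$$
H^*(\cx)=\PH^*(\cx)\longrightarrow\PH^*(\widetilde U/PG)\longrightarrow H^*(\cx_t).
$$
The composite is bijective by lemma \ref{trivial} and the first arrow is surjective by (\ref{onto}). Hence the second arrow is bijective. It is $W$-equivariant, since the restrictions of a global class to the fibers correspond under parallel transport. Finally $\widetilde U/PG\to U/PG$ is a Galois covering with group $W$, so $\PH^*(\widetilde U/PG)^W=\PH^*(U/PG)$.
\end{proof}

For the second part we need a computation with a torus. Let $\Gamma$ be any finite oriented graph, with vertex set $K\neq\emptyset$ and edge set $E$; loops and multiple edges are allowed. The torus $T=(\bc^*)^K$ acts on $\bc^E$, with weight $\alpha_e=x_b-x_a\in S$ on the line of an edge $e:a\to b$. Define the open set
$$
R_\Gamma=\{u\in\bc^E:\ \text{the edges $e$ with $u_e\neq0$ connect all the vertices}\}.
$$
For $\emptyset\neq A\subsetneq K$, let $\epsilon_A$ be the product of the $\alpha_e$ over the edges with exactly one end in $A$. Let $J_\Gamma\subset S$ be the ideal generated by the $\epsilon_A$. The following lemma is a version of the known presentation of the cohomology of toric hyperk\"ahler varieties \cite{konno, hs}.

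\begin{lem}\label{graph}
The ring $H^*_T(R_\Gamma)$ vanishes in odd degrees, and the kernel of $S\to H_T^*(R_\Gamma)$ is $J_\Gamma$.
\end{lem}

\begin{proof}
The coordinates $u_e$ of the edges with exactly one end in $A$ have no common zero on $R_\Gamma$, so the Euler class $\epsilon_A$ vanishes there. Thus $J_\Gamma$ lies in the kernel.

For the rest we use induction on the number of edges. If all edges are loops, then either $|K|=1$ and $R_\Gamma=\bc^E$, or $R_\Gamma=\emptyset$ and $J_\Gamma=S$; both cases are clear. Otherwise take an edge $e$ which is not a loop, and let $\Gamma'$ and $\Gamma''$ be obtained by deleting and by contracting it. The divisor $u_e=0$ in $R_\Gamma$ is $R_{\Gamma'}$. Its complement is $T\times_{T''}R_{\Gamma''}$, where $T''=\ker\alpha_e$ is the torus of $\Gamma''$ and $R_{\Gamma''}$ is the slice $u_e=1$. In the Gysin sequence
$$
\cdots\to H_T^{k-2}(R_{\Gamma'})\xrightarrow{\ i_*\ }H_T^k(R_\Gamma)\to H^k_{T''}(R_{\Gamma''})\to\cdots
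$$
the outer terms vanish for odd $k$. Hence so does the middle term, and $i_*$ is injective.

Let $g\in S$ vanish on $R_\Gamma$. Its image in $S/(\alpha_e)$ lies in $J_{\Gamma''}$, whose generators are the images of the $\epsilon_A$ for which $A$ does not separate the ends of $e$. After subtracting an element of $J_\Gamma$ we may therefore write $g=\alpha_eg'$. Then $i_*(g')=0$, so $g'\in J_{\Gamma'}$ and $g\in\alpha_eJ_{\Gamma'}\subset J_\Gamma$.
\end{proof}

We come to the step which replaces the count of dimensions.

\begin{thm}\label{kernel}
The kernel of the restriction $\chh_\gamma\to H_G^*(\mu^{-1}(\co))$ is $D_\gamma$.
\end{thm}

\begin{proof}
The kernel contains $D_\gamma$ by lemma \ref{simple}. Conversely, let $\varphi\in S^W$ be in the kernel, so that it vanishes in $H_T^*(\mu^{-1}(t))$. Consider the $T$-varieties
$$
\mu^{-1}(t)\ \subset\ Z=\mu^{-1}(t+\kn)\ \subset\ Y=\mu^{-1}(t+\kn+\kn^-).
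$$

We first describe $Y$. Let $\Gamma$ be the graph on $K$ with an edge $(i,k)\to(j,l)$ for each arrow $i\to j$ of $\Omega_0$ and each $k,l$. Its edges index the matrix entries $u_e$ of the $u_h$, and the transposed entries $v_e$ of the $v_h$. Regarding $\alpha_e$ as a diagonal matrix, the equation of $Y$ is
$$
\sum_e u_ev_e\,\alpha_e=t .
$$
For fixed $u$ the left side is linear in $v$. Its image consists of the diagonal matrices whose entries have sum zero on each connected component of the graph with vertices $K$ and edges $\{e:u_e\neq0\}$. This image is $\kt^0$ if $u\in R_\Gamma$, and otherwise it does not contain the generic element $t$. So $Y$ is a bundle of affine spaces over $R_\Gamma$. In particular $Y$ is smooth, and by lemma \ref{graph} the kernel of $S\to H^*_T(Y)$ is $J_\Gamma$.

Since $t$ is regular, $n\mapsto ntn^{-1}$ is an isomorphism $N\to t+\kn$. Hence $Z\cong N\times\mu^{-1}(t)$, with $T$ acting on $N$ by conjugation, and $\varphi$ vanishes in $H^*_T(Z)$. Next, $Z$ is the zero locus of the $T$-equivariant map $Y\to\kn^-$ given by the lower triangular part of $\mu$. It is cut out transversally, because $\mu$ is a submersion along $Z\subset U$. For the inclusion $\iota:Z\to Y$, the class $\iota_*(1)$ is therefore the product of the weights of $\kn^-$,
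$$
\Delta=\prod_{i\in I}\prod_{k<l}(x_{i,l}-x_{i,k}).
$$
The projection formula gives $\varphi\Delta=\iota_*\iota^*\varphi=0$ in $H^*_T(Y)$. So we have an identity of polynomials
\begin{equation}\label{relation}
\varphi\,\Delta=\sum_{\emptyset\neq A\subsetneq K}g_A\,\epsilon_A,\qquad g_A\in S.
\end{equation}

Let $\Delta_A$ be the Vandermonde polynomial of $W_A$, that is, the product of the factors of $\Delta$ whose two indices lie both in $A$ or both outside $A$. Two distinct vertices $(i,k)$ and $(j,l)$ of $\Gamma$ are joined by exactly $a_{ij}$ edges, counting both directions. Hence $\epsilon_A/\Delta=\pm\kappa_A/\Delta_A$. Dividing (\ref{relation}) by $\Delta$ and summing over $W$, we get
$$
|W|\,\varphi=\sum_A\pm\sum_{w\in W/W_A}w(h_A\,\kappa_A),\qquad h_A=\sum_{w\in W_A}w\Big(\frac{g_A}{\Delta_A}\Big).
$$
Every $W_A$-alternating polynomial is divisible by $\Delta_A$, so $h_A\in S^{W_A}$. By (\ref{shuffle}), $\varphi$ lies in $D_\gamma$.
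\end{proof}

\begin{proof}[Proof of the second part of theorem \ref{main}]
Let $r:H^*_{PG}(M)\to H^*(U/PG)$ be the restriction. In any given degree, it is the restriction from the smooth variety $(M\times\mathcal E)/PG$ to its open subset $(U\times\mathcal E)/PG$. Here $\mathcal E$ is the usual approximation of the universal bundle, a free open subset of a representation of $PG$ whose complement has large codimension. The source $H^*_{PG}(M)=H^*_{PG}(\mathrm{pt})$ is pure \cite[9.1.1]{hodge}. By (\ref{onto}), the image of $r$ is exactly $\PH^*(U/PG)$.

Under (\ref{split}), the restriction $\chh_\gamma\to H^*_G(U)$ is $r\otimes\mathrm{id}$. Theorems \ref{purepart} and \ref{kernel} now give an exact sequence
$$
0\to D_\gamma\to H^*_{PG}(M)\otimes\bq[x]\to H^*(\mu^{-1}(\co)/PG)^W\otimes\bq[x]\to0,
$$
in which the surjection is the restriction map tensored with the identity of $\bq[x]$. By (\ref{prim}) it is bijective on $V_\gamma^{\prim}\otimes\bq[x]$. Thus $V_\gamma^{\prim}$ maps isomorphically onto $H^*(\mu^{-1}(\co)/PG)^W$, and the cohomological degree is preserved.
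\end{proof}

Chen's description of the generators by simple representations follows as well.

\begin{thm}
Restriction to $M_\gamma^{st}$ maps $V^{\prim}_{\gamma,*+\chi_Q(\gamma,\gamma)}$ isomorphically onto $\PH^*(M_\gamma^{st}/PG_\gamma)$.
\end{thm}

\begin{proof}
As above, (\ref{onto}) shows that the image of $H^*_{PG}(M)$ in $H^*(M^{st}/PG)$ is the pure part. By (\ref{split}), (\ref{prim}) and lemma \ref{simple}, the subspace $V_\gamma^{\prim}$ has the same image. It maps injectively by theorem \ref{main}, because $U\subset M^{st}$.
\end{proof}

\end{document}
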